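\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dimh}{\mathrm{Dim}_H\,}
\newcommand{\denl}{\mathrm{Den}_{\log}\,}
\newcommand{\denp}{\mathrm{Den}_{pix}\,}

\title[Sojourn times and Berry--Esseen bounds]{Sojourn times of processes with stationary increments: \\ from Berry--Esseen bounds to local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

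\begin{document}

\begin{abstract}
We show that a logarithmic rate of convergence for the one-time marginals of a process with stationary increments determines how its sojourn times behave at all scales, down to bounded sets. This yields a Darling--Kac theorem without any local limit theorem or mixing assumption. It also shows that the large scale dimensions of the sets $\{t: |X_t|\le t^\gamma\}$, known for fractional Brownian motion, are universal. The Darling--Kac theorem fails if no rate is assumed.\\
{\it Keywords:} Sojourn time; local time; Darling--Kac theorem; Berry--Esseen bound; ratio ergodic theorem; macroscopic Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

A limit theorem for a stochastic process $(X_t)$ describes its position at a large time $T$ on a macroscopic scale, typically $T^H$. Many questions about the trajectory are asked on much finer scales. The simplest one concerns {\it sojourn times}: how long does the process stay near the origin before time $T$?

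For a bounded region, the classical answer is the theorem of Darling and Kac \cite{DK}. For random walks, it says that the rescaled sojourn time converges to the local time of the scaling limit \cite{BI}. Such results have been extended to Gibbs--Markov and quasi-compact systems \cite{AD,Bro}, to processes obeying a conditional local limit theorem \cite{DZ}, and to linear processes, where they underlie nonparametric cointegration \cite{Jeg,WP,Duf}. These extensions rest on a local limit theorem, or on Fourier or density estimates of similar strength. Information of that kind is much harder to obtain than a central limit theorem, and a local limit theorem can simply be false. Strong approximation is a substitute for regions larger than the approximation error (see \cite{Ako}), but it does not by itself reach bounded ones.

Sojourn times in growing regions have been studied through the geometry of the sets
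\begin{equation}\label{egamma}
E_\gamma=\{t\ge 0:\ |X_t|\le t^\gamma\}.
\end{equation}
Seuret and Yang \cite{SY} treated Brownian motion. Nourdin, Peccati and Seuret \cite{NPS} proved that, for fractional Brownian motion (FBM) of index $H$ and $0\le\gamma<H$, the set $E_\gamma$ has logarithmic density $1-H+\gamma$ and macroscopic Hausdorff dimension $1-H$. See \cite{Daw} for a uniform statement on level sets and \cite{DaK} for the Rosenblatt process. The question behind \cite{NPS} is how far such findings depend on the special structure of the process.

In this paper we show that, for both problems, very little structure is needed. Besides stationarity of the increments, we only ask for a very weak Berry--Esseen bound on the law of the single variable $X_t$, with a limit law that is regular at the origin. Here is a special case. Let $X_n$ be the partial sums of {\it any} stationary ergodic sequence of integers. Suppose that $X_{\lfloor nt\rfloor}/\sqrt n$ converges to Brownian motion in finite-dimensional distributions and that, with $\mathcal N$ standard normal,
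\[
\sup_x\big|\PP(X_n\le x\sqrt n)-\PP(\mathcal N\le x)\big|=O\big((\log n)^{-A}\big)\quad\text{for some }A>4.
\]
Then $n^{-1/2}\#\{k<n:X_k=0\}$ converges in law to $|\mathcal N|$ times an independent positive factor. The hypothesis cannot resolve an interval of length $\sqrt n/(\log n)^{A}$, whereas the conclusion is about one site. The extra factor is the mass at $0$ of a random measure $\nu$ of asymptotic density one. This measure is the only trace that the microscopic structure of the process leaves in the limit.

The proof compares the sojourn times in two cubes of sizes $r$ and $2r$. Over a time window in which the process travels slightly farther than $r$, this is an almost macroscopic question, which the Berry--Esseen bound answers through Berman's $L^2$ method \cite{Ber}. Hopf's maximal inequality carries the answer from that window to {\it all} later times. The errors are summable over dyadic $r$, so that we can descend to bounded sets. Summing errors over scales in this way is familiar from large scale regularity in homogenization \cite{AS}. We also borrow a pigeonhole argument from the recurrence theory of cocycles \cite{Con,Sch}, and an argument of Eagleson \cite{Eag}.

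\section{Assumptions and main results}

\subsection{Densities and dimensions}

The time set $\T$ is either $\N=\{0,1,\dots\}$ or $\R_+$. The symbols $dt$ and $\Leb$ refer to counting measure in the first case and to Lebesgue measure in the second, and $\int_s^t$ is an integral over $[s,t)\cap\T$. For $E\subset\T$, let $\mathrm{pix}(E)$ be the set of integers within distance $1$ of $E$.

\begin{definition}
The {\it logarithmic density} and the {\it pixel density} of $E$ are
\begin{align*}
\denl E&=\limsup_{n\to\infty}\frac{\log_2\Leb(E\cap[1,2^n])}{n},\\
\denp E&=\limsup_{n\to\infty}\frac{\log_2\#\,\mathrm{pix}(E\cap[1,2^n])}{n}.
\end{align*}
\end{definition}

Put $\mathcal S_0=[0,1)$ and $\mathcal S_n=[2^{n-1},2^n)$. Let $\mathcal C^n_\rho(E)$ be the infimum of $\sum_i((v_i-u_i)/2^n)^\rho$ over all covers of $E\cap\mathcal S_n$ by intervals $[u_i,v_i)\subset\mathcal S_n$ with integer endpoints. The next notion is due to Barlow and Taylor \cite{BT}.

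\begin{definition}
The {\it macroscopic Hausdorff dimension} of $E$ is
\[
\dimh E=\inf\Big\{\rho\ge0:\ \sum_n\mathcal C^n_\rho(E)<\infty\Big\}.
\]
\end{definition}

\subsection{Processes with stationary increments}

We use the maximum norm on $\R^d$ and write $Q_r=[-r,r]^d$. A {\it box} is a product of intervals. Throughout, $X=(X_t)_{t\in\T}$ is an $\R^d$-valued process with $X_0=0$, with c\`adl\`ag paths if $\T=\R_+$. It is defined on its canonical space $(\Omega,\PP)$. Its increments are stationary: the shifts $\theta_s$ given by $X_t\circ\theta_s=X_{s+t}-X_s$ preserve $\PP$. We call $X$ {\it ergodic} if these shifts are ergodic. When $\T=\N$, we read $X_t$ as $X_{\lfloor t\rfloor}$ for real $t$. The sojourn times are encoded by the occupation measures
\[
\mu_T(f)=\int_0^Tf(X_t)\,dt .
\]

Let $a:\R_+\to(0,\infty)$ be regularly varying with index $H\in(0,1/d)$, with $a$ and $1/a$ locally bounded. We set
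\[
b(T)=T/a(T)^d,\qquad \beta=1-dH .
\]

\begin{definition}
The process $X$ satisfies (BE) if there are a random vector $\xi$ and numbers $\kappa\in(0,1]$, $q>0$ and $A$, with
\begin{equation}\label{exponents}
H(d+\kappa)<1,\qquad A>\Big(1+\frac d\kappa\Big)\Big(2+\frac dq\Big),
\end{equation}
such that $\E|\xi|^q<\infty$, the vector $\xi$ has a density $p$ near the origin with $p(x)=p(0)+O(|x|^\kappa)$, and
\begin{equation}\label{BE}
\sup_{R\text{ box}}\big|\PP(X_t/a(t)\in R)-\PP(\xi\in R)\big|=O\big((\log t)^{-A}\big).
\end{equation}
\end{definition}

Since $\kappa$ may be decreased, any polynomial rate in \eqref{BE} is enough. When $d=1$, $H=1/2$ and $\xi$ is Gaussian, any $A>4$ is enough.

For upper bounds on dimensions we shall also use the moment condition
\begin{equation}\tag{M}
\sup_{t\ge1}\ \E\Big[\Big(\sup_{s\le t}|X_s|/a(t)\Big)^k\Big]<\infty\quad\text{for every }k\ge1 .
\end{equation}

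\subsection{Our results}

Fix a large constant $D$, depending only on $d,H,\kappa,q,A$. For $T\ge3$, define
\[
r(T)=\frac{a(T)}{(\log T)^D},\qquad \ell_T=\frac{\mu_T(Q_{r(T)})}{(2r(T))^d}.
\]
Thus $\ell_T$ is the sojourn time per unit volume on an almost macroscopic scale. Our main result says that this one number governs all smaller scales.

\begin{theorem}\label{th1}
Assume {\rm(BE)}. There is a random Radon measure $\nu$ on $\R^d$ such that, almost surely, the following hold.
\begin{enumerate}
\item[(i)] $\mu_T/\ell_T\to\nu$ vaguely as $T\to\infty$. The support of $\nu$ contains $0$, and $\nu(Q_r)\sim(2r)^d$ as $r\to\infty$.
\item[(ii)] $\mu_T(Q_r)\sim(2r)^d\,\ell_T$ as $r,T\to\infty$ in any manner such that $r\le r(T)$.
\item[(iii)] $\ell_T=T^{\beta+o(1)}$.
\end{enumerate}
\end{theorem}

The second result is the Darling--Kac theorem. For a function $f$ on $\R^d$, write $f_r=r^{-d}f(\cdot/r)$. Put $\varphi=2^{-d}\one_{Q_1}$ and $\Lambda=\varphi*\varphi$.

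\begin{theorem}\label{th2}
Assume that $X$ is ergodic and satisfies {\rm(BE)}, and that $(X_{Tt}/a(T))_{t\ge0}$ converges in finite-dimensional distributions to a process $Z$. Then the local time
\[
L_t=\lim_{\ep\to0}\int_0^t\Lambda_\ep(Z_s)\,ds
\]
exists in probability and has a continuous version. For every $f\in C_c(\R^d)$,
\begin{equation}\label{DK}
\Big(\frac1{b(T)}\int_0^{Tt}f(X_s)\,ds\Big)_{t\ge0}\ \longrightarrow\ \big(\nu(f)L_t\big)_{t\ge0}
\end{equation}
in law, for locally uniform convergence, where $\nu$ and $L$ are independent. Moreover, for $0<\gamma<H$,
\begin{equation}\label{moving}
\frac{\Leb(E_\gamma\cap[0,T))}{T^{d\gamma}\,b(T)}\ \longrightarrow\ 2^d\int_0^1s^{d\gamma}\,dL_s\quad\text{in law.}
\end{equation}
\end{theorem}

No rate is required for the convergence to $Z$. If $Z$ has an occupation density that is continuous in space, then $L$ is its value at $0$.

We turn to the dimensions of $E_\gamma$ and of the level sets $\mathcal L_x=\{t:X_t=x\}$.

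\begin{theorem}\label{th3}
Assume {\rm(BE)}. Almost surely, for all $\gamma\in[0,H)$,
\[
\denl E_\gamma=1-dH+d\gamma,\qquad \dimh E_\gamma\ge1-dH .
\]
If {\rm(M)} also holds, then almost surely, for all $\gamma\in[0,H)$,
\[
\denp E_\gamma=1-dH+d\gamma,\qquad \dimh E_\gamma=1-dH .
\]
If in addition $d=1$, $\T=\R_+$ and $X$ is continuous, then almost surely $\dimh\mathcal L_x=1-H$ for all $x\in\R$.
\end{theorem}

For FBM the left side of \eqref{BE} vanishes, and we recover the three theorems of \cite{NPS}. It also vanishes for every centered real Gaussian process with stationary increments whose variance $a(t)^2$ is regularly varying with index in $(0,2)$. Neither self-similarity nor local nondeterminism plays any role.

One may hope to remove the rate in \eqref{BE}. The next statement shows that this is impossible, and that a power of $\log t$ is the correct order.

\begin{theorem}\label{th4}
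There is a real ergodic process $(X_n)_{n\in\N}$ such that, with $a(n)=\sqrt n\log\sqrt n$ for large $n$, the rescaled process converges to Brownian motion in finite-dimensional distributions and \eqref{BE} holds for every $A<1$, while $\mu_n(\{0\})/b(n)\to\infty$ in probability.
\end{theorem}

For a Brownian limit, the critical exponent in Theorem \ref{th2} therefore lies in $[1,4]$. We do not know its value.

The measure $\nu$ can be truly random (Remark \ref{rem}). A simple criterion for it to be Lebesgue or counting measure is given in Proposition \ref{haar}. We close with two applications. The first extends, at leading order, the strong approximation of random walk local times \cite{CR}.

\begin{corollary}\label{cor1}
Let $d=1$ and assume {\rm(BE)} with $H=1/2$. Suppose that $X$ can be coupled with a standard Brownian motion $B$ so that $X_t=\sigma B_t+O(t^{1/2-\eta})$ almost surely, where $\sigma,\eta>0$. Let $L^B$ be the local time of $B$ at $0$. Almost surely, for all nonnegative $f\in C_c(\R)$,
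\[
\lim_{T\to\infty}\frac{\mu_T(f)}{L^B_T}=\limsup_{T\to\infty}\frac{\mu_T(f)}{\sqrt{2T\log\log T}}=\frac{\nu(f)}\sigma .
\]
\end{corollary}

For example, let $X_n$ be the partial sums of a centered stationary sequence with three moments and $\mathrm{Var}\,X_n\sim\sigma^2n$, whose strong mixing coefficients decay like a sufficiently large negative power. Then $X_n/\sqrt{\mathrm{Var}\,X_n}$ is within Kolmogorov distance $O(n^{-\eta})$ of the normal law for some $\eta>0$ \cite{Tik}, and the coupling above exists \cite{KP}. So Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor1} apply, with no lattice or smoothness hypothesis.

\begin{corollary}\label{cor2}
Let $B$ be an FBM of index $H>1/2$ and $X_n=\sum_{k<n}G(B_{k+1}-B_k)$. Here $G$ is any Borel function with $\E G(B_1)=0$, $\E G(B_1)^2<\infty$ and $c_G=\E[B_1G(B_1)]\ne0$. Then Theorems \ref{th1} and \ref{th2} apply, with $a(n)=n^H$ and $Z=c_GB$. If $G$ is the sign function, then
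\[
n^{H-1}\#\{k<n:X_k=0\}\longrightarrow\sqrt{\pi/2}\;L^B_1\quad\text{in law.}
\]
\end{corollary}

\section{Proof of Theorem \ref{th1}: sojourn times across scales}

Below, $C$ denotes a positive constant that may vary between occurrences. It may depend on the law of $X$ and on fixed test functions, but not on scales or times. A {\it step function} is a finite linear combination of indicators of bounded boxes.

Put $\delta(t)=(\log(2+t))^{-A}$. The left side of \eqref{BE} is at most $C\delta(t)$ for all $t$. By standard properties of regular variation \cite{BGT} and \eqref{exponents}, for $U\ge1$ and $0\le s\le d+\kappa$,
\begin{equation}\label{RV}
\sup_{t\le U}a(t)\le Ca(U),\quad \frac1U\int_0^U\frac{dt}{a(t)^s}\le\frac C{a(U)^s},\quad \frac1U\int_0^U\delta(t)\,dt\le C\delta(U).
\end{equation}
With the moment of $\xi$, this gives, for $\lambda\ge1$,
\begin{equation}\label{tail}
\frac1U\int_0^U\PP\big(|X_t|>\lambda a(U)\big)\,dt\le C\big(\lambda^{-q}+\delta(U)\big).
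\end{equation}

\subsection{The skew product}

Let $m=\PP\otimes dx$ on $\Omega\times\R^d$, and let $\|\cdot\|_1$ be the norm of $L^1(m)$. The maps
\[
S_t(\omega,x)=(\theta_t\omega,\,x+X_t(\omega))
\]
form a semigroup preserving $m$. Write $I_tg=\int_0^tg\circ S_u\,du$. A function $f$ on $\R^d$ is viewed as a function of $x$, so that $I_tf(\omega,x)=\mu_t(f(x+\cdot))$. The letter $h$ always stands for one of the kernels $\varphi_r$, and $m_h$ for the probability measure $h\,dm$. By right-continuity, $I_th>0$ for all $t>0$, $m_h$-almost everywhere.

We use two theorems of Hopf on measure preserving maps of a $\sigma$-finite space \cite{Kre}. The {\it maximal inequality} states that, for $g\ge0$ and $Mg=\sup_{t>0}I_tg/I_th$,
\begin{equation}\label{hopf}
m_h(Mg>v)\le\|g\|_1/v,\qquad v>0 .
\end{equation}
For $\T=\R_+$, apply the discrete version to $S_{2^{-n}}$, $2^nI_{2^{-n}}g$ and $2^nI_{2^{-n}}h$, and use Fatou's lemma. Integrating \eqref{hopf} in $v$ gives
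\begin{equation}\label{hopf2}
\int(1\wedge Mg)\,dm_h\le\eta^{-1}\|g\|_1^{1-\eta},\qquad 0<\eta<1 .
\end{equation}
The {\it ratio ergodic theorem} states that, for $g\in L^1(m)$, the ratio $I_ng/I_nh$ has a finite limit $m_h$-almost everywhere as $n\to\infty$ through the integers.

We also record an elementary fact. Along any orbit, for any $s<t$ and $K>0$,
\begin{equation}\label{last}
\int_s^t h\circ S_u\ \one\Big\{\int_u^th\circ S_v\,dv\le K\Big\}\,du\le K .
\end{equation}
Apply it on $[t,t+U)$. With $G=I_Uh$ and $w=h\one_{\{G>K\}}$, we get
\begin{equation}\label{boundary}
G\circ S_t\le K+I_{t+U}w\qquad\text{for all }t\in\T .
\end{equation}

\subsection{Three estimates on a time window}

\begin{lemma}\label{window}
Fix $k\ge1$ and a step function $f$ supported in $Q_k$ with $\int f=0$. Let $U\in\T$ with $U\ge1$, and let $0<r\le a(U)$. Put $\ep=r/a(U)$ and $h=\varphi_{kr}$. Then
\begin{align}
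U^{-1}\|I_Uf_r\|_1&\le C\big(\ep^\kappa+\delta(U)\ep^{-d}\big)^{q/(2q+d)},\label{wa}\\
\int I_Uh\,dm_h&\le C\,b(U)\big(1+\delta(U)\ep^{-d}\big),\label{wb}\\
m_h\big(I_Uh\le v\,b(U)\big)&\le C\big(v^{q/(q+d)}+\delta(U)\big),\qquad 0<v\le1.\label{wc}
\end{align}
\end{lemma}

\begin{proof}
Let $F(z)=\int f(y)f(y+z)\,dy$. This function is even, bounded and compactly supported, and $\int F=0$. The hypothesis on $p$ thus gives $|\E F(\xi/u)|\le Cu^{d+\kappa}$ for all $u>0$. Each $f(y+\cdot)$ is a fixed linear combination of indicators of boxes, so by \eqref{BE},
\[
|\E F(X_t/r)|\le C\big(r/a(t)\big)^{d+\kappa}+C\delta(t).
\]
Put $g=U^{-1}I_Uf_r$ and $\tau=\ep^\kappa+\delta(U)\ep^{-d}$. Stationarity of the increments and \eqref{RV} yield
\[
\int g^2\,dm=\frac1{U^2r^d}\int_0^U\!\!\int_0^U\E F\Big(\frac{X_t-X_s}r\Big)ds\,dt\le\frac{C\tau}{a(U)^d}.
\]
On the region $|x|\le(\lambda+k)a(U)$ we use the Cauchy--Schwarz inequality. Outside it, $f_r(x+X_t)\ne0$ forces $|X_t|>\lambda a(U)$, and we use \eqref{tail}. Hence
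\[
\|g\|_1\le C\big(\lambda^{d/2}\tau^{1/2}+\lambda^{-q}+\delta(U)\big).
\]
Note that $\delta(U)\le\tau$. If $\tau\le1$, the choice $\lambda=\tau^{-1/(2q+d)}$ proves \eqref{wa}. If $\tau>1$, it suffices that $\|g\|_1\le\int|f|$.

The left side of \eqref{wb} is at most $Cr^{-d}\int_0^U\PP(|X_t|\le2kr)\,dt$. The probability is at most $C(r/a(t))^d+C\delta(t)$, and \eqref{RV} gives \eqref{wb}.

By invariance of $m$, the left side of \eqref{wc} equals
\[
\frac1U\int dm\int_0^U\big(h\one_{\{I_Uh\le vb(U)\}}\big)\circ S_t\,dt .
\]
By \eqref{last}, the inner integral never exceeds $vb(U)$. So the region $|x|\le(\lambda+k)a(U)$ contributes at most $Cv\lambda^d$. Its complement contributes at most $C(\lambda^{-q}+\delta(U))$, by \eqref{tail}. Take $\lambda=v^{-1/(q+d)}$.
\end{proof}

\subsection{From one window to all later times}

For $r\ge2$ and $T\ge1$, set
\[
e(r,T)=(\log r)^{-1-c}+\big(r/a(T)\big)^c .
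\]
The small constant $c>0$ is determined in the next proof and depends only on $d,H,\kappa,q,A$. What matters is that both terms can be summed over dyadic $r\le a(T)$.

\begin{lemma}\label{key}
Let $k$ and $f$ be as in Lemma \ref{window}, and let $h=\varphi_{kr}$. Then
\[
\Delta:=\sup_{t\ge T}\frac{|I_tf_r|}{I_th}\qquad\text{satisfies}\qquad\int\Delta\,dm_h\le C\,e(r,T).
\]
\end{lemma}

\begin{proof}
Since $|f_r|\le Ch$, we have $\Delta\le C$. We may therefore assume that $r$ is large, that $\ep=r/a(T)$ is small, and that $T\in\T$.

{\it Choice of the window.} Put
\[
\ep_1=\max\big\{(\log r)^{-A/(d+\kappa)},\ \ep^{1/2}\big\},
\]
and let $U$ be the least integer with $a(U)\ge r/\ep_1$. Then $r/a(U)$ is comparable to $\ep_1$. Also $\log r\le C\log U$, so $\delta(U)\le C\ep_1^{d+\kappa}$. By \eqref{wa}, the function $g=U^{-1}I_Uf_r$ satisfies
\begin{equation}\label{gnorm}
\|g\|_1\le C\ep_1^{\kappa q/(2q+d)} .
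\end{equation}
Next, $a(U)/a(T)\le C\ep^{1/2}$. By Potter's bounds \cite{BGT}, $U\le T$ and $b(U)/b(T)\le C\zeta$, where $\zeta=\ep^{c_1}$ for some $c_1=c_1(d,H)>0$. Let $K=\zeta^{1/2}b(T)$, and let $G$ and $w$ be as in \eqref{boundary}. By Markov's inequality and \eqref{wb},
\begin{equation}\label{wnorm}
\|w\|_1\le C\,b(U)/K\le C\zeta^{1/2}.
\end{equation}

{\it A pathwise bound.} We have
\[
I_tg-I_tf_r=\frac1U\int_0^U\big((I_sf_r)\circ S_t-I_sf_r\big)\,ds ,
\]
and so $|I_tf_r|\le I_t|g|+C(G+G\circ S_t)$. Define
\[
V=M|g|+Mw+K/I_Th .
\]
Using \eqref{boundary} at times $0$ and $t$, we obtain for all $t\ge T$
\[
|I_tf_r|+G\circ S_t\le C_0V\,I_{t+U}h=C_0V\,(I_th+G\circ S_t),
\]
with a constant $C_0$. Where $C_0V\le1$, this gives $|I_tf_r|\le C_0V\,I_th$. Consequently $\Delta\le C(1\wedge V)$.

{\it Integration.} The second condition in \eqref{exponents} says exactly that
\[
\frac A{d+\kappa}\cdot\frac{\kappa q}{2q+d}>1 .
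\]
So \eqref{hopf2} with $\eta$ small, together with \eqref{gnorm} and \eqref{wnorm}, bounds the integrals of $1\wedge M|g|$ and $1\wedge Mw$ by $Ce(r,T)$, if $c$ is small enough. Finally,
\[
\int\Big(1\wedge\frac K{I_Th}\Big)dm_h\le\zeta^{1/4}+m_h\big(I_Th\le\zeta^{1/4}b(T)\big).
\]
We apply \eqref{wc} with $T$ in place of $U$. Since $\delta(T)\le C(\log r)^{-A}$ and $A>2$, this term is also at most $Ce(r,T)$ for small $c$.
\end{proof}

Lemma \ref{key} concerns a random starting point $x$. We return to the origin by using test functions that are convolutions. Write
\[
N_r(t)=\mu_t(\Lambda_r).
\]
Since $4^{-d}\one_{Q_1}\le\Lambda\le\one_{Q_2}$, we have
\begin{equation}\label{trivial}
(4r)^{-d}\mu_t(Q_r)\le N_r(t)\le r^{-d}\mu_t(Q_{2r}).
\end{equation}

\begin{proposition}\label{onescale}
Let $\psi$ be a finite sum of functions $f*\varphi_s$, where $s>0$ and $f$ is a step function with $\int f=0$. Then
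\[
\E\Big[1\wedge\sup_{t\ge T}\frac{|\mu_t(\psi_r)|}{N_r(t)}\Big]\le C\,e(r,T).
\]
\end{proposition}

\begin{proof}
It suffices to treat $\psi=f*\varphi_s$. Take $k\ge\max(1,s)$ with $f$ supported in $Q_k$, and let $h$ and $\Delta$ be as in Lemma \ref{key}. We have $\mu_t(\psi_r)=\int\varphi_{sr}(x)I_tf_r(\omega,x)\,dx$ and $\varphi_{sr}\le Ch$. Hence, for $t\ge T$,
\[
|\mu_t(\psi_r)|\le Cr^{-d}\mu_t(Q_{2kr})\int\Delta(\omega,x)h(x)\,dx .
\]
The last integral has expectation at most $Ce(r,T)$.

It remains to replace $r^{-d}\mu_t(Q_{2kr})$ by $N_r(t)$. Apply Lemma \ref{key} to $\varphi_{1/2}-\varphi_{3k}$, with $3k$ in place of $k$. Outside an event of probability $Ce(r,T)$, there is $x\in Q_{r/2}$ at which the corresponding $\Delta$ is at most $1/2$. For this $x$ and all $t\ge T$, we have $I_t\varphi_{r/2}\ge\frac12I_t\varphi_{3kr}$. This implies $\mu_t(Q_{2kr})\le C\mu_t(Q_r)$, and \eqref{trivial} concludes the proof.
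\end{proof}

The proposition applies to
\begin{equation}\label{psi1}
\Lambda_2-\Lambda=(\varphi_2-\varphi)*(\varphi_2+\varphi)
\end{equation}
and, for any step function $g$ and $s>0$, to
\begin{equation}\label{psi2}
g*\varphi_s-\Big(\int g\Big)\Lambda=\Big(g-\varphi\int g\Big)*\varphi_s+\Big(\int g\Big)(\varphi_s-\varphi)*\varphi .
\end{equation}
The choice \eqref{psi1} controls $N_{2r}/N_r-1$. Recall that $|\prod(1+u_i)-1|\le2\sum|u_i|$ when $\sum|u_i|\le1$. It follows that, for $r\ge2$ and $r'=2^nr$,
\begin{equation}\label{chain}
\E\Big[1\wedge\Big|\frac{N_{r'}(T)}{N_r(T)}-1\Big|\Big]\le C\Big((\log r)^{-c}+\big(r'/a(T)\big)^c\Big).
\end{equation}

\subsection{Summing over the scales}

We take any $D>1/c$.

{\it Proof of (ii).} For $j\ge1$, let $T_j$ be the integer part of $\inf\{t\ge3:r(t)\ge2^j\}$. Then $j\le C\log T_j$ and $2^j/a(T_j)\le Cj^{-D}$. Hence $\sum_je(2^j,T_j)<\infty$. By Proposition \ref{onescale}, for each admissible $\psi$, almost surely
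\begin{equation}\label{summable}
\sum_j\ 1\wedge\sup_{t\ge3:\ r(t)\ge2^j}\frac{|\mu_t(\psi_{2^j})|}{N_{2^j}(t)}<\infty .
\end{equation}
Let $J(t)$ be the largest $j$ with $2^j\le r(t)$. With the choice \eqref{psi1}, the convergence of \eqref{summable} shows that
\[
N_{2^j}(t)/N_{2^{J(t)}}(t)\to1\quad\text{as }j\to\infty,\text{ uniformly over }\{t:J(t)\ge j\}.
\]
Now use \eqref{psi2}, for the countably many $g$ and $s$ with rational parameters. Any function in $C_c(\R^d)$ lies between two such functions $g*\varphi_s$ whose integrals are arbitrarily close. So the measures $f\mapsto\mu_t(f_{2^j})/N_{2^j}(t)$ converge vaguely to Lebesgue measure, with the same uniformity. Vague convergence is uniform on the equicontinuous family $\{f_s:1\le s\le2\}$. Therefore
\[
\mu_t(f_r)/N_{2^{J(t)}}(t)\to\int f\qquad\text{as }r,t\to\infty,\ r\le r(t),
\]
for every $f\in C_c(\R^d)$, and by sandwiching also for $f=\varphi$. Taking $f=\varphi$ and $r=r(t)$ gives $\ell_t\sim N_{2^{J(t)}}(t)$. We conclude that, almost surely, for all these $f$,
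\begin{equation}\label{meso}
\mu_t(f_r)/\ell_t\to\int f\qquad\text{as }r,t\to\infty,\ r\le r(t).
\end{equation}
This contains (ii).

{\it Proof of (iii).} Clearly $\ell_T\le CT\,r(T)^{-d}=T^{\beta+o(1)}$. For the lower bound, let $h=\varphi_u$ with $u\le1/2$ fixed, and let $\eta>0$. Apply \eqref{wc} with $U=2^n$ and $v=2^{-\eta n}$. Since $A>1$, the bounds are summable in $n$. By the Borel--Cantelli lemma and monotonicity,
\begin{equation}\label{lower}
I_Th\ge T^{\beta-o(1)}\qquad m_h\text{-almost everywhere.}
\end{equation}
For $x\in Q_u$ we have $I_Th(\omega,x)\le C\mu_T(Q_1)$. By (ii), $\mu_T(Q_1)=O(\ell_T)$ almost surely. This proves (iii).

{\it Proof of (i).} Keep $h=\varphi_u$. Apply the ratio ergodic theorem to a countable subset of $C_c(\R^d)$ that determines vague convergence. These functions are bounded and $I_Th\to\infty$ by \eqref{lower}, so the restriction to integer times is immaterial. Almost surely, we thus find $x\in Q_u$ such that, with $n_T=I_Th(\omega,x)$, the measures $\mu_T/n_T$ converge vaguely to a Radon measure $\nu_0$. Since $\mu_T(Q_{2u})\ge(2u)^dn_T$, we have $\nu_0(Q_{2u})>0$.

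Let $\eta\in(0,1)$, and take $R$ large with $\nu_0(\partial Q_R)=0$. Then $\mu_T(Q_R)/n_T$ has a finite positive limit. By (ii), $\mu_T(Q_R)/((2R)^d\ell_T)$ eventually lies in $[1-\eta,1+\eta]$. So the upper and lower limits of $\ell_T/n_T$ are finite and positive, and their ratio is at most $(1+\eta)/(1-\eta)$. As $\eta$ is arbitrary, $\ell_T/n_T$ converges. Hence $\mu_T/\ell_T$ converges to a positive multiple $\nu$ of $\nu_0$.

The measure $\nu$ does not depend on $u$. Letting $u\to0$ along a sequence shows that its support contains $0$. Finally, (ii) gives $\nu(Q_r)\sim(2r)^d$. \qed

\section{Proof of Theorem \ref{th2}: convergence to the local time}

\subsection{Finite-dimensional distributions}

The increment $Z_t-Z_s$ has the law of $(t-s)^H\xi$ for $s<t$. So $Z$ is continuous in probability, and we choose a measurable version. Put
\[
W^\ep_T(t)=\frac{N_{\ep a(T)}(Tt)}{b(T)},\qquad W^\ep(t)=\int_0^t\Lambda_\ep(Z_s)\,ds .
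\]
For fixed $\ep$, we have $W^\ep_T(t)=\int_0^t\Lambda_\ep(X_{Ts}/a(T))\,ds+O(1/T)$. These variables are bounded, and their mixed moments converge by dominated convergence. Hence $W_T^\ep(t)\to W^\ep(t)$ in law, jointly for finitely many pairs $(\ep,t)$.

This convergence is asymptotically independent of any fixed random variable, by Eagleson's argument \cite{Eag}. Indeed, let $F_T$ be a bounded Lipschitz function of finitely many $W^\ep_T(t)$, and let $V$ be bounded. As $\Lambda$ is Lipschitz, $F_T\circ\theta_s-F_T\to0$ for each fixed $s$. Thus $\E[F_TV]=\E[F_T\,(V\circ\theta_s)]+o(1)$. Averaging over $s$ and using the mean ergodic theorem, we get $\mathrm{Cov}(F_T,V)\to0$.

Fix $t>0$. Apply \eqref{chain} at time $Tt$, with $r'=\ep a(T)$ and $r\in[T^{H/2},2T^{H/2})$. By \eqref{meso}, $N_r(Tt)\sim\ell_{Tt}$ almost surely. Therefore
\[
\lim_{\ep\to0}\limsup_{T\to\infty}\E\Big[1\wedge\Big|\frac{W_T^\ep(t)}{\ell_{Tt}/b(T)}-1\Big|\Big]=0 .
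\]
Since $W^\ep_T(t)$ is bounded for each $\ep$, the variables $\ell_{Tt}/b(T)$ are tight as $T\to\infty$. It follows that
\[
\lim_{\ep\to0}\limsup_{T\to\infty}\E\big[1\wedge|W_T^\ep(t)-\ell_{Tt}/b(T)|\big]=0 .
\]
Comparing two values of $\ep$ and letting $T\to\infty$, we see that $W^\ep(t)$ is Cauchy in probability. Call its limit $L_t$. The same estimate then gives
\begin{equation}\label{fdd}
\big(\nu,\ (\ell_{Tt}/b(T))_{t>0}\big)\longrightarrow\big(\nu,\ (L_t)_{t>0}\big)
\end{equation}
in finite-dimensional distributions, with $\nu$ and $L$ independent in the limit.

\subsection{Continuity of $L$}

Fix $n\ge2$ and $\ep<n^{-H}$, and let $T$ be large. We use \eqref{boundary} with
\[
r=\ep a(T),\quad h=\varphi_{3r},\quad U=\lceil T/n\rceil+1,\quad K=n^{-\beta/2}b(T).
\]
We have $b(U)/b(T)\to n^{-\beta}$ and $\delta(U)\to0$. So \eqref{wb} gives $\|w\|_1\le Cn^{-\beta/2}$ for large $T$, with $C$ independent of $n$ and $\ep$. By \eqref{hopf}, with probability at least $1-Cn^{-\beta/4}$ there is $x\in Q_r$ such that $Mw(\omega,x)\le n^{-\beta/4}$. For $x\in Q_r$, we have $\Lambda_r\le Ch(x+\cdot)$ and $h(x+\cdot)\le C\Lambda_{4r}$. On that event, \eqref{boundary} therefore yields
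\[
\max_{0\le i<n}\Big(W^\ep_T\big(\tfrac{i+1}n\big)-W^\ep_T\big(\tfrac in\big)\Big)\le Cn^{-\beta/4}\big(1+W^{4\ep}_T(2)\big).
\]
Let $T\to\infty$ and then $\ep\to0$. With probability at least $1-Cn^{-\beta/4}$,
\[
\max_{0\le i<n}\big(L_{(i+1)/n}-L_{i/n}\big)\le Cn^{-\beta/4}(1+L_2).
\]
As $L$ is nondecreasing, it has a continuous version on $[0,1]$. The same proof works on every compact interval.

\subsection{Conclusion}

By \eqref{fdd} and Theorem \ref{th1}(i), the convergence \eqref{DK} holds in finite-dimensional distributions, jointly for $f^+$ and $f^-$. For these two functions the processes are nondecreasing and their limits are continuous. The convergence is therefore functional.

For \eqref{moving}, cut $[0,T)$ into $n$ equal intervals, indexed by $0\le i<n$. On the interval with index $i$, the set $E_\gamma$ lies between the sets of times spent in the cubes of radii $(Ti/n)^\gamma$ and $(T(i+1)/n)^\gamma$. For $i=0$ we use the lower bound $0$. By Theorem \ref{th1}(ii) and \eqref{fdd}, the left side of \eqref{moving} lies between two variables that converge in law to the lower and upper Riemann--Stieltjes sums of the right side. Let $n\to\infty$. \qed

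\section{Proof of Theorem \ref{th3}: densities and dimension of $E_\gamma$}

\subsection{The logarithmic density}

We work on the event of Theorem \ref{th1}. For $\gamma=0$, parts (i) and (iii) give $\mu_T(Q_1)=T^{\beta+o(1)}$. For $0<\gamma<H$, let $s=T^{1-\eta}$ with $\eta\in(0,1)$. Then
\[
\mu_T(Q_{s^\gamma})-\mu_s(Q_{s^\gamma})\le\Leb(E_\gamma\cap[0,T))\le\mu_T(Q_{T^\gamma}).
\]
By (ii) and (iii), the two bounds are $T^{\beta+d\gamma(1-\eta)+o(1)}$ and $T^{\beta+d\gamma+o(1)}$. Hence $\denl E_\gamma=\beta+d\gamma$. This is also a lower bound for $\denp E_\gamma$.

\subsection{Upper bounds}

Assume (M), and fix $0<\eta<H-\gamma$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $T=2^n$ and all integers $0\le u\le T$ and $1\le l\le T$,
\[
\sup_{s\le l}|X_{u+s}-X_u|\le T^\eta l^H .
\]
This holds for all $\eta$ on a single event.

Take $l=1$ or, as in \cite{NPS}, $l=\lceil T^{\gamma/H}\rceil$. If an interval $[il,(i+1)l)$ meets $E_\gamma\cap[0,T)$, then $|X_t|\le CT^{\gamma+\eta}$ throughout that interval. By Theorem \ref{th1}, the number of such intervals is at most
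\[
\mu_{2T}(Q_{CT^{\gamma+\eta}})/l\le T^{\beta+d\gamma+d\eta+o(1)}/l .
\]
The first choice of $l$ gives $\denp E_\gamma\le\beta+d\gamma$. For the second, note that $\beta+d\gamma-\gamma/H=\beta(1-\gamma/H)$. We obtain
\[
\mathcal C^n_\rho(E_\gamma)\le T^{(\beta-\rho)(1-\gamma/H)+d\eta+o(1)} .
\]
If $\rho>\beta$ and $\eta$ is small, this is summable in $n$. Hence $\dimh E_\gamma\le\beta$. Each level set is contained in $E_{H/2}$ up to a bounded set, so it obeys the same bound.

\subsection{Lower bounds}

Only (BE) is used here. Fix $0<\rho<\beta$. We first prove a Frostman type estimate with no logarithmic loss at the top scale.

\begin{lemma}\label{frostman}
For each $\eta>0$ there is $K$ such that, for all large $T=2^n$, with probability at least $1-\eta$,
\begin{equation}\label{frost}
\mu_s(Q_1)\le K\,b(T)\,(s/T)^\rho\qquad\text{for all }1\le s\le T .
\end{equation}
\end{lemma}

\begin{proof}
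It suffices to consider powers of two. Since $b(T)T^{-\rho}\to\infty$, we may also assume that $s$ is so large that $r(s)\ge4$. Choose $\rho'\in(\rho,\beta)$ and a small $\ep>0$, and put
\[
\ep_s=\ep\,(s/T)^{(\rho'-\rho)/d}.
\]
By Potter's bounds, $\ep_s^{-d}b(s)\le C\ep^{-d}b(T)(s/T)^\rho$. By Theorem \ref{th1} and \eqref{meso}, the ratios $\mu_s(Q_1)/N_r(s)$, for $r(s)/2<r\le r(s)$, are bounded by one almost surely finite random variable. So it is enough to find, for each $s$, such a radius $r$ with
\begin{equation}\label{goal}
N_r(s)\le2\ep_s^{-d}b(s).
\end{equation}

If $\ep_sa(s)\le r(s)$, take $r=r(s)$ and use $N_r(s)\le s\,r^{-d}$. Otherwise, let $r'=\ep_sa(s)$ and choose $r$ so that $r'/r$ is a power of two. Then $N_{r'}(s)\le\ep_s^{-d}b(s)$. By \eqref{chain}, the bound \eqref{goal} fails with probability at most $C((\log s)^{-c}+\ep_s^c)$.

The second case requires $\ep_s>(\log T)^{-D}$. It therefore concerns only $O(\log\log T)$ values of $s$, all larger than $\sqrt T$. The total probability of failure is at most $o(1)+C\ep^c$, which is below $\eta/2$ for small $\ep$ and large $T$. Now choose $K$ large.
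\end{proof}

Let $\Gamma_T\subset\Omega$ be the event \eqref{frost}, and let $h=\varphi_{1/2}=\one_{Q_{1/2}}$. For $x\in Q_{1/2}$, consider
\[
F=\{t\in[0,T)\cap\T:\ x+X_t\in Q_{1/2},\ \theta_t\omega\in\Gamma_T\}\subset E_0 .
\]
Apply \eqref{hopf} to $g=h\one_{\Gamma_T^c}$. Outside a set of $m_h$-measure $2\eta$, we get $\Leb(F)\ge\frac12I_Th$. By \eqref{wc}, there is $v>0$ such that $I_Th\ge2vb(T)$ outside a set of $m_h$-measure $\eta$, for all large $T$. Thus, with probability at least $1-3\eta$, there is $x\in Q_{1/2}$ such that
\[
\Leb(F)\ge v\,b(T).
\]

Any two times $t,t'\in F$ satisfy $|X_{t'}-X_t|\le1$. Let $I\subset[0,T)$ be a half-open interval of integer length $s$. We apply \eqref{frost} to $\theta_t\omega$, for $t\in F\cap I$ tending to $\inf(F\cap I)$, and obtain
\[
\Leb(F\cap I)\le K\,b(T)(s/T)^\rho .
\]
So the lengths $s_i$ of any such intervals covering $F$ satisfy
\begin{equation}\label{content}
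\sum_is_i^\rho\ge(v/K)\,T^\rho .
\end{equation}

With probability at least $1-3\eta$, this happens for infinitely many $T=2^n$. If $\sum_n\mathcal C^n_\rho(E_0)$ were finite, then $E_0\cap[0,2^n)$ would have a cover with
\[
\sum_is_i^\rho=\sum_{k\le n}2^{k\rho}\,\mathcal C^k_\rho(E_0)=o(2^{n\rho}),
\]
contradicting \eqref{content}. Let $\eta\to0$ and $\rho\to\beta$. Almost surely $\dimh E_0\ge\beta$. Since $E_0\cap[1,\infty)\subset E_\gamma$, the same holds for all $\gamma$.

Suppose finally that $X$ is real and continuous, and fix $R$. By \eqref{meso}, the path is unbounded above and below. Hence there is an integer $K'$ such that $X([0,K'])\supset[-R-1,R+1]$ with probability at least $1-\eta$. Add this requirement to $\Gamma_T$; the bound $3\eta$ becomes $5\eta$. Then, for every $t\in F$ and every $|y|\le R$, the interval $[t,t+K']$ meets $\mathcal L_y$. A cover of $\mathcal L_y\cap[0,2T)$ becomes a cover of $F$ once each interval is extended by $K'$ to the left. This multiplies lengths by at most $1+K'$. The preceding argument thus gives $\dimh\mathcal L_y\ge\rho$ for all $|y|\le R$ at once. Let $\eta\to0$, $\rho\to\beta$ and $R\to\infty$. \qed

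\section{Proof of Theorem \ref{th4}: a rate is necessary}

Let $(V_k)_{k\in\Z}$ be independent, with $\PP(V_k>u)=1/u$ for $u\ge1$. Define $\Phi(0)=0$ and $\Phi(k)-\Phi(k-1)=V_k$. Let $(R_n)$ be an independent simple random walk, and put
\[
X_n=\Phi(R_n).
\]
The future steps of the walk, together with the sequence $(V_k)$ seen from its position, form a stationary process. This process is ergodic by the random ergodic theorem \cite{Kre}. So $X$ has stationary ergodic increments.

Let $\eta_n=\log\log n/\log n$. We claim that
\begin{equation}\label{wlln}
\E\Big[1\wedge\Big|\frac{\Phi(k)}{k\log\sqrt n}-1\Big|\Big]\le C\eta_n\qquad\text{if }\frac{\sqrt n}{\log n}\le|k|\le\sqrt n\log n .
\end{equation}
By symmetry, take $k>0$. With probability at least $1-1/\log k$, none of $V_1,\dots,V_k$ exceeds $k\log k$. The terms in $(k,k\log k]$ have expected sum $k\log\log k$. The sum of the terms not exceeding $k$ has mean $k\log k$ and variance at most $k^2$. Since $\log k=\log\sqrt n+O(\log\log n)$, the claim follows.

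The variable $R_n$ lies in the range of \eqref{wlln} with probability $1-O(1/\log n)$. Write $W=R_n/\sqrt n$. Then $X_n/a(n)-W\to0$ in probability, which gives the convergence of finite-dimensional distributions.

Fix $x\in\R$, and condition on a value of $R_n$ in that range. The events $\{X_n/a(n)\le x\}$ and $\{W\le x\}$ can differ only if the relative error in \eqref{wlln} is at least $|x/W-1|$. This has conditional probability at most
\[
1\wedge\frac{C\eta_n}{1\wedge|x/W-1|}.
\]
By the classical Berry--Esseen theorem, $\PP(|x/W-1|\le u)\le C(u+n^{-1/2})$ for $0<u\le1$, uniformly in $x$. Integrating, we find
\[
\sup_x\big|\PP(X_n/a(n)\le x)-\PP(\mathcal N\le x)\big|\le C\eta_n\log\frac1{\eta_n}\le C\,\frac{(\log\log n)^2}{\log n}.
\]
So \eqref{BE} holds for every $A<1$.

On the other hand, $X_n=0$ exactly when $R_n=0$. Hence $\mu_n(\{0\})/\sqrt n$ converges in law to $|\mathcal N|$, whereas $b(n)=2\sqrt n/\log n$. \qed

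\begin{remark}\label{rem}
Repeat the construction with $V_k$ taking values in $[1,2]$, with mean $\bar v$. Then $X_n-\bar vR_n$ has variance $O(\sqrt n)$, so (BE) holds with a polynomial rate. The ratio ergodic theorem for $(R_n)$ gives $\nu=\bar v\sum_k\delta_{\Phi(k)}$. Thus $\nu$ can be random and singular, even for a process with bounded increments.
\end{remark}

\section{The measure $\nu$, and proofs of the corollaries}

Let $\T=\N$. Extend the increments to a stationary sequence $(Y_k)_{k\in\Z}$, so that $X_n=Y_0+\dots+Y_{n-1}$. Let $\Sigma$ be the support of the conditional law of $Y_0$ given $(Y_k)_{k\ne0}$. Let $\mathbb G$ be the closed group generated by $\Sigma-\Sigma$.

\begin{proposition}\label{haar}
Under {\rm(BE)}, the measure $\nu$ is almost surely invariant under translations by $\mathbb G$. In particular, it is Lebesgue measure if $\mathbb G=\R^d$. It is counting measure on $\Z^d$ if $X$ is $\Z^d$-valued and $\mathbb G=\Z^d$.
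\end{proposition}

\begin{proof}
We use Hopf's argument of comparing the past with the future. Over the two-sided sequence, the map $S_1$ is invertible. Let $g$ be a strictly positive continuous probability density on $\R^d$. By Theorem \ref{th1}, $I_ng\to\infty$ almost everywhere, so $S_1$ is conservative. In that case, the limit of $I_nf/I_ng$ is the conditional expectation of $f/g$ under $g\,dm$, given the invariant $\sigma$-field \cite{Kre}. For $f\ge0$ it is positive almost everywhere on $\{f>0\}$, and it is the same for $S_1$ and $S_1^{-1}$.

Hence the forward and backward occupation measures, suitably normalized, have the same nonzero vague limit. This limit is a multiple of $\nu$, and the multiple is determined by the condition $\nu(Q_r)\sim(2r)^d$. So $\nu$ is almost surely a function of $(Y_k)_{k<0}$.

By the same normalization, $\nu$ is the translate by $Y_0$ of $\nu\circ\theta_1$, which is a function of $(Y_k)_{k>0}$. Given $(Y_k)_{k\ne0}$, the set of vectors translating $\nu\circ\theta_1$ to $\nu$ is closed and carries the law of $Y_0$. It therefore contains $\Sigma$, and $\nu$ is invariant under $\Sigma-\Sigma$. The last two assertions follow because $\nu$ has asymptotic density one.
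\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume $\eta<1/2$. Take $r=T^{1/2-\eta/2}$. Then $\mu_T(Q_r)$ lies between the sojourn times of $\sigma B$ in two cubes of radii $r(1+o(1))$. By Theorem \ref{th1}(ii) for both processes, their quantities $\ell_T$ are almost surely equivalent. By the ratio ergodic theorem for Brownian motion, the occupation measure of $\sigma B$ divided by $L^B_T/\sigma$ converges to Lebesgue measure. Comparing with Theorem \ref{th1}(i), we get $\ell_T\sim L_T^B/\sigma$. This proves the first limit. By L\'evy's theorem, $L^B$ has the law of the running maximum of $B$. The second limit then follows from the law of the iterated logarithm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The increments of $B$ are ergodic, with correlations $\varrho(k)=O(|k|^{2H-2})$. The Hermite expansion of $G(x)-c_Gx$ starts at order at least two. Therefore
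\[
\E(X_n-c_GB_n)^2\le C\sum_{i,j<n}\varrho(i-j)^2\le C\big(n^{4H-2}+n\log n\big)=O(n^{2H-\eta})
\]
for some $\eta>0$. By Chebyshev's inequality, (BE) holds with a polynomial rate, and the finite-dimensional distributions converge to those of $c_GB$.

Now let $G$ be the sign function, so that $c_G=\sqrt{2/\pi}$ and $L=L^B/c_G$. The spectral density of the increments of $B$ is bounded below, so each of them has positive conditional variance given all the others. Thus $\mathbb G=2\Z$. By Proposition \ref{haar}, $\nu$ gives the same mass to all even integers, and the same mass to all odd integers. Every visit to an even site of $[-R,R]$ is followed by a visit to an odd site of $[-R-1,R+1]$, and likewise with the parities exchanged. Letting $T\to\infty$ and then $R\to\infty$ shows that the two masses are equal. Hence $\nu$ is counting measure on $\Z$, and \eqref{DK} gives the result.
\end{proof}

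\end{document}
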